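\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\n{\nabla}
\def\nb{\bar\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\k{\kappa}
\def\e{\varepsilon}
\def\W{\mathcal W}
\def\Rb{\bar{\mathcal R}}
\def\CM{\mathbb C}
\def\CP{\mathbb C\mathrm P}
\def\SU{\mathrm{SU}}
\def\U{\mathrm U}
\def\su{\mathfrak{su}}
\def\scal{\mathrm{scal}}
\def\Ric{\mathrm{Ric}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{epr}[ath]{Proposition}
\newtheorem{elem}[ath]{Lemma}

\title{Curvature gaps for nearly K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact 6-dimensional strict nearly K\"ahler manifold with
$\scal=30$, and let $1-\k(x)$ be the smallest sectional curvature of a
totally real plane at $x$. We prove that the $L^3$ mean of $\k$ is at
least $3/4$ unless $M$ is the round sphere, and that it equals $3/4$
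exactly when $M$ is covered by the homogeneous $S^3\times S^3$, $\CP^3$
or $F(1,2)$. On every other such manifold it is at least $3/4+\e$, for
a universal $\e>0$. No assumption is made on the volume, the topology or
the pointwise size of the curvature.

\medskip\noindent
{\it Mathematics Subject Classification}: Primary 53C25, 53C24, 53C15.

\medskip\noindent
{\it Keywords:} nearly K\"ahler manifolds, Gray structures, Einstein
rigidity, integral pinching.
\end{abstract}

\maketitle

\section{Introduction}

A Gray manifold is a compact connected strict nearly K\"ahler manifold of
dimension 6, normalized by $\scal=30$. Such manifolds are Einstein, and
their cones have holonomy in $\mathrm G_2$. By Butruille \cite{bu}, the
simply connected homogeneous ones are $S^6$, $S^3\times S^3$, $\CP^3$ and
the flag manifold $F(1,2)$. Foscolo and Haskins \cite{fh} found two
inhomogeneous examples, and Zhou \cite{zh} has recently constructed a
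collapsing sequence of them on $S^2\times S^4$. It is therefore natural to
ask what singles out the homogeneous examples among all Gray manifolds.

One answer is local. Moroianu and Semmelmann \cite{ms} expressed the
infinitesimal Einstein deformations of a Gray manifold through three
eigenspaces of the Laplace operator on co-closed primitive $(1,1)$-forms.
Their description, the computations of \cite{ms2}, and Schwahn's
obstruction on the flag manifold \cite{sch} show that the homogeneous
metrics are isolated among Einstein metrics. This does not control Gray
manifolds that are collapsed or have regions of large curvature.

A global answer is expected in terms of curvature. A conjecture of Gray,
as revised after the counterexample $\CP^3$ of Sekigawa and Sato, predicts
that $S^6$ and $\CP^3$ are the only Gray manifolds of positive sectional
curvature. Gonz\'alez-D\'avila and Mart\'in Cabrera \cite{gm} proved this
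for homogeneous spaces. Without homogeneity, Iliashenko \cite{ia} obtained
the vanishing of Betti numbers under pointwise curvature bounds.

In this paper we characterize all the homogeneous examples by one
curvature integral. Let $1-\k(x)$ be the minimum of the sectional
curvature on the totally real planes at $x$. Our main result (Theorem
\ref{main}) says that there is a universal $\e>0$ such that
$$\left(\frac1{\mathrm{Vol}(M)}\int_M\k^3\right)^{1/3}\in
\{0\}\cup\{\tfrac34\}\cup[\tfrac34+\e,\infty).$$
The value $0$ is taken only by $S^6$, and the value $3/4$ exactly by the
other locally homogeneous Gray manifolds. The first gap is a sharp
6-dimensional counterpart of the gap theorem of Gursky and LeBrun
\cite{gl} for Einstein 4-manifolds. The second turns the local rigidity
above into a statement about all Gray manifolds. We do not settle Gray's
conjecture, which remains open when the minimum of the sectional
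curvature lies in $(0,\frac14-\e]$. Nor do we decide whether some
inhomogeneous Gray manifold can be deformed.

The proof runs as follows. The Weyl tensor $W$ satisfies the second
Bianchi identity for the canonical Hermitian connection. This yields a
Weitzenb\"ock formula, whose curvature term we estimate by an integration
over the unit sphere in the manner of Gray \cite{g77}. It also yields the
refined Kato inequality known for K\"ahler--Einstein metrics \cite{bkn},
which we derive, with its equality case, by the method of \cite{cgh}. The
function $u=|W|^{1/2}$ then satisfies $\Delta u+6u\le8\k u$, and
$\Delta+6$ is exactly the conformal Laplacian of $M$. As in
\cite{gl} and \cite{bc}, the Sobolev inequality gives the first gap. For
the second gap, the exponent $3$ is critical, so a minimizing sequence
could concentrate or collapse. Concentration is excluded because near
equality makes $\k$ nearly proportional to $u$, whereas $\k$ is comparable
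to $u^2$. Collapse is excluded by topology, and Einstein rigidity finishes
the argument.

\section{Preliminaries}

\subsection{Notation}
On a compact manifold, all integrals, all norms $\|\cdot\|_p$ and the
measure $|A|$ of a subset refer to the Riemannian measure
\emph{normalized to total mass one}. We write $\Delta=\delta d$ on
functions and $K$ for the sectional curvature. As in \cite{ms}, we
identify 2-forms with skew-symmetric endomorphisms by
$g(\xi X,Y)=\la\xi,X\wedge Y\ra$, and denote by $\xi_\star$ the induced
action on tensors. Curvature operators are signed so that the unit sphere
has $\mathcal R=\mathrm{id}$.

If $M^6$ is compact with $\Ric\ge5g$, the Sobolev inequality of Ilias
\cite{il} reads
\begin{equation}\label{sob}
6\|f\|_3^2\le\|df\|_2^2+6\|f\|_2^2.
\end{equation}
The L\'evy--Gromov isoperimetric inequality \cite[Appendix C]{gro} gives a
universal constant $C$ such that
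\begin{equation}\label{iso}
\|f\|_{6/5}\le C\|df\|_1\qquad\text{if }f\ge0\text{ and }|\{f>0\}|\le\tfrac12 .
\end{equation}

\subsection{Nearly K\"ahler manifolds}
Let $(M^6,g,J)$ be connected and strict nearly K\"ahler with $\scal=30$,
so that $\Ric=5g$. We assume compactness only when we call $M$ a Gray
manifold. The following facts are in \cite[Sections 2 and 3]{ms}.

Let $\omega$ be the K\"ahler form, $\psi^+:=\n\omega$ and
$A_X:=J\n_XJ$. Then $g(A_XY,Z)$ is totally skew-symmetric, $A_X$
anti-commutes with $J$, and $\n_X\psi^+=-X^\flat\wedge\omega$. The
canonical Hermitian connection $\nb_X=\n_X-\frac12(A_X)_\star$ preserves
the $\SU_3$ structure and has parallel torsion $\bar T(X,Y)=-A_XY$. Its
curvature operator $\Rb$ is symmetric, with values in
$\Lambda^{(1,1)}_0M\simeq\su_3$. For an orthonormal basis $\{\xi_a\}$ of
$\Lambda^{(1,1)}_0M$, its curvature endomorphism is
$$q(\bar R)=-\sum_a(\xi_a)_\star(\Rb\xi_a)_\star .$$

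A plane spanned by orthonormal vectors $X,Y$ is \emph{totally real} if
$g(JX,Y)=0$. We define the continuous function
$$\k(x):=1-\min\{K(P)\ |\ P\subset T_xM\text{ totally real}\}.$$
The difference $\mathcal R-\Rb$ is a universal expression in $g$ and $J$
\cite[Lemma 3.2]{ms}. On totally real planes it gives
\begin{equation}\label{kbar}
\la\Rb(X\wedge Y),X\wedge Y\ra=K(X,Y)-\tfrac14\ge\tfrac34-\k .
\end{equation}
It also shows that the Weyl tensor $W=\mathcal R-\mathrm{id}$ is the
difference between $\Rb$ and the value of $\Rb$ on the round sphere. Hence
$W$ takes values in $\su_3$, and $\nb W=\nb\Rb$.

\subsection{The homogeneous examples}
We call the homogeneous Gray manifolds $S^3\times S^3$, $\CP^3$ and
$F(1,2)$ the three \emph{models}. Each is a normal homogeneous space
$G/L$, and $\nb$ is its canonical homogeneous connection \cite{bu,ms2}.
Thus
$$\la\Rb(X\wedge Y),X\wedge Y\ra=|[X,Y]_{\mathfrak l}|^2,$$
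and $q(\bar R)$ is the non-negative Casimir operator of $L$. We need two
consequences.
\begin{itemize}
\item[(H1)] By \eqref{kbar}, each model has $\k\le\frac34$.
\item[(H2)] On $S^3\times S^3$, $q(\bar R)$ is positive definite on
$\Lambda^{(1,1)}_0M$. Indeed, $L$ acts through
$\mathrm{SO}_3\subset\SU_3$, which fixes no non-zero element of $\su_3$.
\end{itemize}

\begin{elem}\label{hom}
Suppose that $\nb W=0$ and $W\neq0$. Then $W$ agrees at each point, in
suitable $\SU_3$ frames, with the Weyl tensor of one of the models. If $M$
is a Gray manifold, its universal cover is that model.
\end{elem}

\begin{proof}
The curvature and torsion of $\nb$ are parallel. They therefore define a
Lie algebra $\mathfrak g=\mathfrak l\oplus T_xM$, where
$\mathfrak l\subset\su_3$ is the image of $\Rb$ \cite{no}. The map that is
the identity on $\mathfrak l$ and $\exp(2\pi J/3)$ on $T_xM$ is an
automorphism of $\mathfrak g$ with fixed algebra $\mathfrak l$. So
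$\mathfrak l$ generates a closed subgroup $L$ of the simply connected
group $G$ of $\mathfrak g$. The space $G/L$ is homogeneous and strict
nearly K\"ahler, with the same curvature and torsion as $M$. By \cite{bu}
it is one of the models. A complete simply connected manifold with
parallel curvature and torsion is determined by these tensors at one
point, which gives the last statement.
\end{proof}

We will also use the following known result.

\begin{ath}[\cite{ms,ms2,sch}; see {\cite[Section 8.1]{ss}}]\label{rigid}
On each model, every metric with $\Ric=5g$ that is sufficiently
$C^\infty$-close to the nearly K\"ahler metric is isometric to it.
\end{ath}

\subsection{Algebraic results on the Weyl tensor}
Let $\W$ be the space of Ricci-flat algebraic curvature tensors on $\CM^3$
with values in $\su_3$. In a unitary basis, its elements have components
$W_{i\bar jk\bar l}$ that are trace-free, symmetric in $i,k$ and symmetric
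in $j,l$. The complexification $\W^\CM$ is the irreducible $\U_3$-module
of highest weight $(2,0,-2)$ and dimension 27. The formula
$$H_W(v):=\la W(v\wedge Jv),v\wedge Jv\ra$$
defines an equivariant isomorphism from $\W$ onto the real harmonic
polynomials of bidegree $(2,2)$. By Schur's Lemma it is a homothety for
the $L^2(S^5)$ norm.

\begin{elem}\label{comp}
There are universal constants $c_0,C_0>0$ with $c_0|W|\le\k\le C_0|W|$.
\end{elem}

\begin{proof}
The number $\k$ is the maximum of $-\la W(X\wedge Y),X\wedge Y\ra$ over
totally real planes, which gives the upper bound. Complete a unit vector
$v$ to an orthonormal basis $v,Jv,e_1,\dots,e_4$. Since $W$ is Ricci-flat,
$$H_W(v)=-\sum_i\la W(v\wedge e_i),v\wedge e_i\ra\le4\k.$$
The function $H_W$ has mean zero on $S^5$, so its maximum is positive for
$W\ne0$. The lower bound follows by homogeneity and compactness.
\end{proof}

The module $\CM^3\otimes\W^\CM$ has three irreducible summands, of highest
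weights $(3,0,-2)$, $(2,1,-2)$ and $(2,0,-1)$. Let $\Pi$ be the orthogonal
projection onto the first one.

\begin{elem}\label{proj}
For $W\in\W$ and a unit vector $e\in\CM^3$,
$$|\Pi(e\otimes W)|^2\le\tfrac23|W|^2 .$$
Equality holds exactly on the line of those $W$ that are fixed by the
stabilizer $\U_2$ of $e$.
\end{elem}

\begin{proof}
Take $e=e_1$, and let $E_{ij}$ be the matrix units. The Casimir operator
$\sum E_{ij}E_{ji}$ acts on the module of highest weight $\lambda$ by
$\sum\lambda_i^2+2(\lambda_1-\lambda_3)$. It follows that
$B:=\sum E_{ij}\otimes E_{ji}$ acts on the three summands by $2$, $-1$ and
$-4$. Hence $\Pi=\frac1{18}(B+1)(B+4)$.

We have $B(e\otimes W)=\sum_ie_i\otimes E_{1i}W$. Since $W$ is real, the
complex conjugate of $E_{ij}W$ is $-E_{ji}W$. Thus $\la E_{11}W,W\ra=0$
and $|E_{1i}W|=|E_{i1}W|$. The first identity gives
$$18|\Pi(e\otimes W)|^2=4|W|^2+\sum_i|E_{1i}W|^2.$$
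The second, together with the Casimir eigenvalue $16$ of $\W^\CM$, gives
$$2\sum_i|E_{1i}W|^2=16|W|^2+|E_{11}W|^2-\sum_{i,j\ge2}|E_{ij}W|^2.$$
Under $\U_2$, the module $\W^\CM$ is the sum of the modules of highest
weight $(p,-q)$ with $0\le p,q\le2$, each occurring once. On such a
summand, $E_{11}$ acts by $q-p$ and the Casimir operator of $\U_2$ acts by
$p^2+q^2+p+q$. If $W_{pq}$ are the components of $W$, we obtain
$$|\Pi(e\otimes W)|^2=\frac1{36}\sum_{p,q}(24-2pq-p-q)|W_{pq}|^2 .\qedhere$$
\end{proof}

\section{The Weyl tensor and the Hermitian connection}

In this section $M$ need not be compact. We view $W$ as a 2-form with
values in $\Lambda^2M$. For a local orthonormal frame $\{e_i\}$, we put
$$\bar d:=\sum e_i\wedge\nb_{e_i},\qquad
\bar\delta:=-\sum e_i\lrcorner\,\nb_{e_i}.$$

\begin{elem}\label{bianchi}
One has $\bar dW=0$ and $\bar\delta W=0$.
\end{elem}

\begin{proof}
Since $g$ is Einstein, $\sum e_i\wedge\n_{e_i}W=0$. Hence
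$$\bar dW=-\tfrac12\sum e_i\wedge(A_{e_i})_\star W$$
is the image of $W$ under an $\SU_3$-equivariant linear map
$\W\to\Lambda^3\otimes\Lambda^2$. The complex irreducible summands of
$\Lambda^3$ have dimensions $1,3,6$, and those of $\Lambda^2$ have
dimensions $1,3,8$. A copy of $\W^\CM$ could only lie in a product of
summands of dimensions 6 and 8. The center of $\SU_3$ acts on such a
product by a non-trivial character, but acts trivially on $\W^\CM$. So the
map is zero. Each $\nb_XW$ lies in $\W$ and is therefore Ricci-flat, so
contracting $\bar dW=0$ gives $\bar\delta W=0$.
\end{proof}

On the open set $\{W\ne0\}$, define
$$D:=|\nb W|^2-\tfrac32\big|d|W|\big|^2 .$$

\begin{elem}\label{kato}
One has $D\ge0$. At a point where $D=0$ and $d|W|\ne0$, the tensor $W$ is
fixed by a subgroup of $\U_3$ conjugate to $\U_2$.
\end{elem}

\begin{proof}
Let $T$ be the $(1,0)$-part of $\nb W$, so that $|\nb W|^2=2|T|^2$. By
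Lemma \ref{bianchi}, the components $\nb_mW_{i\bar jk\bar l}$ are
symmetric in $m,i,k$, and consequently trace-free. Taking
$\Lambda^{(1,0)}$ as the defining representation of $\U_3$, this means
that $\Pi T=T$.

Let $X$ be a unit vector with $X|W|=|d|W||$, and let $e$ be the unit
$(1,0)$-form dual to $(X-iJX)/\sqrt2$. Then
$$|W|\,\big|d|W|\big|=\la\nb_XW,W\ra
=\sqrt2\,\mathrm{Re}\la T,e\otimes W\ra\le|\nb W|\,|\Pi(e\otimes W)|.$$
Both statements now follow from Lemma \ref{proj}.
\end{proof}

\begin{elem}\label{weitz}
One has $\la\nb^*\nb W,W\ra=-\frac12\la q(\bar R)W,W\ra$.
\end{elem}

\begin{proof}
By Lemma \ref{bianchi} and the Ricci identity,
$$0=(\bar d\bar\delta+\bar\delta\bar d)W=\nb^*\nb W+
\sum_{i,j}e_j\wedge e_i\lrcorner
\big(\bar R_{e_i,e_j}W-\nb_{\bar T(e_i,e_j)}W\big).$$
For a 2-form $\xi$, let $\xi'$ denote its action on the first factor of
$\Lambda^2M\otimes\Lambda^2M$.

The torsion term is $\sum_kA_{e_k}'\nb_{e_k}W$. It is orthogonal to $W$,
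because $A_{e_k}$ maps $(1,1)$-forms to forms of type $(2,0)+(0,2)$.

The curvature term is $-\sum_a\xi_a'(\Rb\xi_a)_\star W$. Both $W$ and
$(\Rb\xi_a)_\star W$ are symmetric in the two factors, so the scalar
product of this term with $W$ is
$$\sum_a\la(\Rb\xi_a)_\star W,\xi_a'W\ra
=\tfrac12\sum_a\la(\Rb\xi_a)_\star W,(\xi_a)_\star W\ra
=\tfrac12\la q(\bar R)W,W\ra.\qedhere$$
\end{proof}

\begin{elem}\label{curv}
One has $\la q(\bar R)W,W\ra\ge(24-32\k)|W|^2$.
\end{elem}

\begin{proof}
It suffices to prove the inequality for $H:=H_W$ and the $L^2$ scalar
product of the unit sphere $S^5\subset T_xM$. Let $Y(v)$ be the gradient
of $H$ on this sphere. For $\xi\in\su_3$ we have
$(\xi_\star H)(v)=-\la\xi,v\wedge Y(v)\ra$, whence
$$\la q(\bar R)H,H\ra=\int_{S^5}\la\Rb(v\wedge Y),v\wedge Y\ra .$$
Since $H$ is invariant under $\exp(tJ)$, the vector $Y(v)$ is orthogonal
to $v$ and $Jv$. By \eqref{kbar}, the integrand is at least
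$(\frac34-\k)|Y|^2$. Finally, $H$ is a spherical harmonic of degree 4 on
$S^5$, so $\int|Y|^2=32\int H^2$.
\end{proof}

From Lemmas \ref{weitz} and \ref{curv} we obtain
\begin{equation}\label{boch}
\tfrac12\Delta|W|^2+|\nb W|^2\le(16\k-12)|W|^2 .
\end{equation}
The next lemma describes the equality case of the estimates in Section 4.
We will need it for incomplete manifolds as well.

\begin{elem}\label{equal}
Suppose that $\k=c|W|^{1/2}$ for a constant $c>0$, and that $D=0$ on
$\{W\ne0\}$. Then $\nb W=0$.
\end{elem}

\begin{proof}
Consider the open set where $W\ne0$ and $d|W|\neq0$. By Lemmas \ref{proj}
and \ref{kato}, at each of its points there is a unitary frame in which
$W=\pm|W|W_0$, for a fixed unit tensor $W_0\in\W$. Hence $\k=c_\pm|W|$
there, for two constants $c_\pm>0$. Comparing with $\k=c|W|^{1/2}$ shows
that $|W|$ takes at most two values on this set, which is therefore empty.
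Thus $|W|$ is constant. Either $W=0$, or $D=0$ gives $\nb W=0$.
\end{proof}

\section{Integral estimates}

Let $M$ now be a Gray manifold with $W\not\equiv0$. We put
$$u:=|W|^{1/2},\qquad N:=\|u\|_3,\qquad v:=u/N .$$

\begin{epr}\label{first}
The function $u$ lies in $W^{1,2}$ and satisfies $\Delta u\le8\k u$
weakly. Moreover,
\begin{equation}\label{chain}
6\le\int\big(|dv|^2+6v^2\big)\le
8\int\k v^2-\frac1{2N^2}\int_{W\ne0}\frac D{|W|}\le8\|\k\|_3 ,
\end{equation}
and
\begin{equation}\label{young}
\Big\|\frac\k{\|\k\|_3}-v\Big\|_3^3\le3\Big(1-\frac3{4\|\k\|_3}\Big).
\end{equation}
In particular $\|\k\|_3\ge\frac34$, and equality implies $\nb W=0$.
\end{epr}

\begin{proof}
For $t>0$, let $u_t:=(|W|^2+t)^{1/4}$ and
$D_t:=|\nb W|^2-\frac32|d(u_t^2)|^2$. Then $D_t\ge0$ everywhere, and
$D_t\ge D$ on $\{W\neq0\}$. The chain rule and \eqref{boch} give
$$\Delta u_t=\frac1{2u_t^3}\Big(\tfrac12\Delta|W|^2+\tfrac32|d(u_t^2)|^2\Big)
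\le\frac{(8\k-6)|W|^2-\frac12D_t}{u_t^3}\le8\k u_t .$$
Multiply the first inequality by $u_t$, integrate, and let $t\to0$. The
functions $u_t$ are bounded in $W^{1,2}$ and converge uniformly to $u$.
By lower semicontinuity and Fatou's lemma,
$$\int|du|^2+\frac12\int_{W\ne0}\frac D{|W|}\le\int(8\k-6)u^2 .$$
The inequality $\Delta u_t\le8\k u_t$ also passes to the limit. Now
\eqref{chain} follows from \eqref{sob} and H\"older's inequality.

Put $k:=\k/\|\k\|_3$. Pointwise,
$$|k-v|^3\le(k-v)^2(k+2v)=k^3+2v^3-3kv^2 .$$
Integrating and using $\int\k v^2\ge\frac34$ gives \eqref{young}.

If $\|\k\|_3=\frac34$, then $\k=\frac34v$ by \eqref{young} and $D=0$ by
\eqref{chain}. So Lemma \ref{equal} applies.
\end{proof}

We call a sequence $M_n$ of Gray manifolds \emph{minimizing} if
$\|\k\|_3\to\frac34$ along it. We drop the index $n$ from the functions
and tensors on $M_n$. The letters $c$ and $C$ denote positive constants
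independent of $n$, and estimates are understood for large $n$. By
Proposition \ref{first}, every minimizing sequence satisfies
\begin{equation}\label{near}
\|\k-\tfrac34v\|_3\to0,\qquad\|dv\|_2\le C,\qquad
\frac1{N^2}\int_{W\neq0}\frac D{|W|}\to0 .
\end{equation}
Lemma \ref{comp} also gives
\begin{equation}\label{l6}
N^2\le\|u\|_6^2=\|W\|_3\le C .
\end{equation}

\begin{elem}\label{noconc}
Along a minimizing sequence, $N\ge c$.
\end{elem}

\begin{proof}
Suppose that $N\to0$ along a subsequence, and set
$$s:=\frac1{4C_0N^2},\qquad s':=\frac1{c_0N^2}.$$
Then $s\to\infty$, and $s'/s$ is constant. Lemma \ref{comp} reads
$c_0N^2v^2\le\k\le C_0N^2v^2$. Hence $\k\le v/4$ where $v\le s$, and
$\k\ge v$ where $v\ge s'$. On both sets $|\k-\frac34v|\ge v/4$, so
\eqref{near} gives
$$\int_{v\le s}v^3+\int_{v\ge s'}v^3\to0 .$$
Since $\int v^3=1$, it follows that
$$|\{v>s\}|\ge cs^{-3},\qquad|\{s/2<v<s\}|=o(s^{-3}),\qquad
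|\{v>s/2\}|\le8s^{-3}\to0 .$$
We now argue as in De Giorgi's lemma on intermediate values. Apply
\eqref{iso} to $f:=\min\{(v-s/2)_+,s/2\}$. On the one hand,
$$\|f\|_{6/5}\ge\tfrac s2\,|\{v>s\}|^{5/6}\ge cs^{-3/2}.$$
On the other hand,
$$\|df\|_1\le|\{s/2<v<s\}|^{1/2}\|dv\|_2=o(s^{-3/2}).$$
This is a contradiction.
\end{proof}

\begin{elem}\label{bounded}
Along a minimizing sequence, $\sup|W|\le C$.
\end{elem}

\begin{proof}
Write $\k=\k'+\k''$ with $\k'':=\frac34v$. Then $\|\k'\|_3\to0$ by
\eqref{near}, and $\|\k''\|_6\le C$ by \eqref{l6} and Lemma \ref{noconc}.
Put $w:=u^3$ and test $\Delta u\le8\k u$ against $u^5$. Using H\"older's
inequality and $\|w\|_{12/5}^2\le\|w\|_2\|w\|_3$, we get
$$\tfrac59\|dw\|_2^2\le8\int\k w^2
\le8\|\k'\|_3\|w\|_3^2+8\|\k''\|_6\|w\|_2\|w\|_3 .$$
Together with \eqref{sob}, this yields $\|w\|_3\le C\|w\|_2$. The right
side is bounded by \eqref{l6}. Thus $u$ is bounded in $L^9$, and
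$\k\le C_0u^2$ is bounded in $L^{9/2}$. Since $9/2>3$, Moser iteration
applies to $\Delta u\le8\k u$. It uses only the Sobolev inequality
\eqref{sob}, whose constants do not depend on $n$, and gives
$\sup u\le C\|u\|_2\le C$.
\end{proof}

\begin{epr}\label{model}
Along a minimizing sequence, $\sup|\nb W|\to0$. After passing to a
subsequence, there is a model with Weyl tensor $W_\infty$ such that, in
suitable $\SU_3$ frames at the points of $M_n$, one has
$\sup|W-W_\infty|\to0$.
\end{epr}

\begin{proof}
The metrics are Einstein with uniformly bounded curvature, so each
covariant derivative of the curvature is uniformly bounded. The same holds
for $\omega$ and $\psi^+$, because $\n\omega=\psi^+$ and
$\n_X\psi^+=-X^\flat\wedge\omega$. By \eqref{l6} and Lemma \ref{noconc},
we may assume that $N\to N_\infty\in(0,\infty)$.

Consider the two functions
$$\k-\frac3{4N}|W|^{1/2}\qquad\text{and}\qquad
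|W|^2|\nb W|^2-\tfrac38\big|d|W|^2\big|^2 .$$
The second equals $|W|^2D$ where $W\ne0$, and vanishes elsewhere. Both are
uniformly equicontinuous, and both tend to zero in $L^1$ by \eqref{near}.
By the Bishop--Gromov inequality, every ball of radius $r\le1$ has
normalized measure at least $cr^6$. Hence both functions tend to zero
uniformly.

Choose points $x_n\in M_n$. Pull the structures back by $\exp_{x_n}$ to a
ball in $T_{x_n}M_n$ of small fixed radius. A subsequence converges
smoothly to a strict nearly K\"ahler structure on a ball, with $\scal=30$.
The limit satisfies the hypotheses of Lemma \ref{equal} with
$c=3/(4N_\infty)$, so its Weyl tensor is $\nb$-parallel. Since the points
$x_n$ and the initial subsequence were arbitrary, $\sup|\nb W|\to0$.

Now choose $x_n$ to be a maximum point of $|W|$. Then $|W|(x_n)\ge N^2$,
so the Weyl tensor $W_\infty$ of the limit is non-zero. By Lemma
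\ref{hom}, it is that of a model. The diameter of $M_n$ is at most $\pi$,
so $\nb$-parallel transport of a frame at $x_n$ along minimizing geodesics
provides the required frames.
\end{proof}

\section{The gap theorem}

We can now state and prove the main result.

\begin{ath}\label{main}
There is a constant $\e>0$ such that every Gray manifold $M$ satisfies
exactly one of the following:
\begin{enumerate}
\item[(i)] $\k=0$, and $M$ is the round sphere $S^6$;
\item[(ii)] $\|\k\|_3=\frac34$, and the universal cover of $M$ is the
homogeneous $S^3\times S^3$, $\CP^3$ or $F(1,2)$;
\item[(iii)] $\|\k\|_3\ge\frac34+\e$.
\end{enumerate}
Every Gray manifold covered by one of the three models satisfies
{\rm (ii)}.
\end{ath}

\begin{proof}
If $W\equiv0$, then $M$ is an orientable spherical space form of even
dimension, so it is $S^6$. Otherwise $\|\k\|_3\ge\frac34$ by Proposition
\ref{first}. If equality holds, then $\nb W=0$, and $M$ is covered by a
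model by Lemma \ref{hom}. Conversely, a manifold covered by a model has
$\k\le\frac34$ by (H1), and hence $\|\k\|_3=\frac34$.

It remains to exclude a minimizing sequence $M_n$ with $\|\k\|_3>\frac34$
for all $n$. The fundamental groups are finite, and normalized norms do
not change under finite coverings. So we may assume that each $M_n$ is
simply connected. We pass to a subsequence as in Proposition \ref{model},
and first show that the injectivity radii are bounded below.

Suppose that the model is $\CP^3$ or $F(1,2)$. Its Gauss--Bonnet integrand
is a positive constant, since it is homogeneous with Euler characteristic
$4$ or $6$. For large $n$, the Gauss--Bonnet integrand of $M_n$ is then
positive and uniformly bounded. Thus
$$1\le\chi(M_n)\le C\,\mathrm{Vol}(M_n),$$
where the volume is not normalized. As curvature and diameter are bounded,
Cheeger's lemma bounds the injectivity radius from below.

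Suppose instead that the model is $S^3\times S^3$. By (H2), $q(\bar R)$ is
positive definite on $\Lambda^{(1,1)}_0M_n$ for large $n$. Every harmonic
2-form $\varphi$ on a Gray manifold is a section of this bundle
\cite[Theorem 3.23]{fo}, and satisfies
$$(\nb^*\nb+q(\bar R))\varphi=\Delta\varphi=0$$
by \cite[proof of Proposition 4.5]{ms}. Therefore $b_2(M_n)=0$, and
$\pi_2(M_n)$ is finite. Petrunin and Tuschmann \cite{pt} proved that a
compact simply connected $m$-manifold with finite $\pi_2$, $K\le1$ and
$\Ric\ge\delta>0$ has injectivity radius at least some
$i_0(m,\delta)>0$. By Lemma \ref{bounded}, this applies after a fixed
rescaling.

In both cases a subsequence converges smoothly, modulo diffeomorphisms, to
a simply connected Gray manifold with $\nb W=0$ and $W\ne0$. By Lemma
\ref{hom}, the limit is a model. By Theorem \ref{rigid}, $M_n$ is
isometric to this model for large $n$. On a simply connected Gray manifold
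other than the round sphere, the metric determines $J$ up to sign, because
the cone has holonomy exactly $\mathrm G_2$ \cite{ba}. Hence
$\|\k\|_3=\frac34$ on $M_n$, a contradiction.
\end{proof}

To apply the theorem to Gray's conjecture, take $\e<\frac14$ and let
$K_{\min}(x)$ be the minimum of the sectional curvature over all planes at
$x$. Then $\k\le1-K_{\min}$. The models $S^3\times S^3$ and $F(1,2)$ are
not positively curved \cite[Theorem 1.2]{gm}, so $1-K_{\min}\ge1$ on them.
By Synge's theorem, $\CP^3$ has no non-trivial orientable quotient. We
conclude:
\begin{enumerate}
\item a Gray manifold is locally homogeneous if and only if
$\|\k\|_3<\frac34+\e$;
\item a Gray manifold with $\|1-K_{\min}\|_3<\frac34+\e$ is the round
$S^6$ or the homogeneous $\CP^3$. This condition allows negative curvature
on part of $M$, and holds in particular if $K>\frac14-\e$;
\item every Gray manifold that is not locally homogeneous, collapsed or
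not, has a totally real plane with $K\le\frac14-\e$.
\end{enumerate}
The constant $\e$ comes from a compactness argument, and the proof gives
no explicit value for it.

\begin{thebibliography}{99}

\bibitem{bkn} S. Bando, A. Kasue, H. Nakajima, \emph{On a construction of
coordinates at infinity on manifolds with fast curvature decay and maximal
volume growth}, Invent. Math. 97 (1989), 313--349.

\bibitem{ba} C. B\"ar, \emph{Real Killing spinors and holonomy}, Comm.
Math. Phys. 154 (1993), 509--521.

\bibitem{bc} V. Bour, G. Carron, \emph{Optimal integral pinching results},
Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 41--70.

\bibitem{bu} J.-B. Butruille, \emph{Classification des vari\'et\'es
approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. 27
(2005), 201--225.

\bibitem{cgh} D. Calderbank, P. Gauduchon, M. Herzlich, \emph{Refined Kato
inequalities and conformal weights in Riemannian geometry}, J. Funct.
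Anal. 173 (2000), 214--255.

\bibitem{fo} L. Foscolo, \emph{Deformation theory of nearly K\"ahler
manifolds}, J. London Math. Soc. 95 (2017), 586--612.

\bibitem{fh} L. Foscolo, M. Haskins, \emph{New $\mathrm G_2$-holonomy
cones and exotic nearly K\"ahler structures on $S^6$ and
$S^3\times S^3$}, Ann. of Math. 185 (2017), 59--130.

\bibitem{gm} J. C. Gonz\'alez-D\'avila, F. Mart\'in Cabrera, \emph{Nearly
K\"ahler homogeneous manifolds with positive curvature}, arXiv:0904.0572.

\bibitem{g77} A. Gray, \emph{Compact K\"ahler manifolds with nonnegative
sectional curvature}, Invent. Math. 41 (1977), 33--43.

\bibitem{gro} M. Gromov, \emph{Metric structures for Riemannian and
non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{gl} M. Gursky, C. LeBrun, \emph{On Einstein manifolds of
non-negative sectional curvature}, Ann. Global Anal. Geom. 17 (1999),
315--328.

\bibitem{il} S. Ilias, \emph{Constantes explicites pour les in\'egalit\'es
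de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst.
Fourier 33 (1983), 151--165.

\bibitem{ia} A. Iliashenko, \emph{Betti numbers of nearly $\mathrm G_2$
and nearly K\"ahler manifolds with Weyl curvature bounds},
arXiv:2303.18208.

\bibitem{ms} A. Moroianu, U. Semmelmann, \emph{Infinitesimal Einstein
deformations of nearly K\"ahler metrics}, arXiv:math/0702455.

\bibitem{ms2} A. Moroianu, U. Semmelmann, \emph{The Hermitian Laplace
operator on nearly K\"ahler manifolds}, Comm. Math. Phys. 294 (2010),
251--272.

\bibitem{no} K. Nomizu, \emph{Invariant affine connections on homogeneous
spaces}, Amer. J. Math. 76 (1954), 33--65.

\bibitem{pt} A. Petrunin, W. Tuschmann, \emph{Diffeomorphism finiteness,
positive pinching, and second homotopy}, Geom. Funct. Anal. 9 (1999),
736--774.

\bibitem{sch} P. Schwahn, \emph{Coindex and rigidity of Einstein metrics
on homogeneous Gray manifolds}, Ann. Global Anal. Geom. 62 (2022),
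367--389.

\bibitem{ss} P. Schwahn, U. Semmelmann, \emph{Einstein metrics, their
moduli spaces and stability}, arXiv:2507.18463.

\bibitem{zh} Y. Zhou, \emph{A gluing construction for nearly K\"ahler and
nearly parallel $\mathrm G_2$-structures}, arXiv:2612.29430.

\end{thebibliography}

\end{document}
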